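\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}
\title{Minimum--Entropy Couplings and the Golden Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\p$ and $\q$ be finite probability distributions, and let $\p\land\q$ be their greatest lower bound in the majorization order. Cicalese, Gargano and Vaccaro proved that every coupling of $\p$ and $\q$ has entropy at least $H(\p\land\q)$, and that some coupling has entropy at most $H(\p\land\q)+1$ bit. We determine the best constant in their theorem: it is $\log\varphi\approx0.694$ bits, where $\varphi$ is the golden ratio, and the greedy algorithm achieves it. We also determine the best constant with respect to the stronger profile lower bound: it is $(2-3/\sqrt5)\log\varphi\approx0.457$ bits, where the previous upper bound was $0.531$ bits. For $k$ marginals, we show that the largest gap between the minimum entropy and the entropy of the greatest lower bound is between $\frac{k-1}{k+1}\log e$ and $\log\frac{ek}{k+1}$, and that it equals $(1-2/k+o(1/k))\log e$ as $k\to\infty$.
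\end{abstract}

\section{Introduction and Motivations}
A \emph{coupling} of two probability distributions $\p$ and $\q$ is a joint distribution having them as marginals. We write $\CC(\p,\q)$ for the set of couplings, and $\OPT(\p,\q)$ for the smallest entropy of an element of $\CC(\p,\q)$. This quantity arises in causal inference \cite{Ko}, in the dimension reduction of stochastic processes \cite{V12}, and in the functional representation of random variables \cite{CGV}. Its computation is NP-hard \cite{KSS,V12}, so one would like to estimate it by an explicit function of the marginals. The main result of Cicalese, Gargano and Vaccaro \cite{CGV} is such an estimate:
\begin{equation}\label{eq:cgv}
H(\p\land\q)\le \OPT(\p,\q)\le H(\p\land\q)+1\ \text{bit}.
\end{equation}
They also gave an $O(n\log n)$ algorithm meeting the upper bound for distributions on $n$ points. In this paper we find the smallest constant that can replace $1$ in (\ref{eq:cgv}). We first review what is known about this and two related questions.

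\subsection{The majorization bound}
Rossi \cite{Rossi} proved that the greedy algorithm of Kocaoglu \emph{et al.} \cite{Ko} also meets the upper bound in (\ref{eq:cgv}). Compton \emph{et al.} \cite{CKQGK} found distributions for which $\OPT(\p,\q)-H(\p\land\q)$ is about $0.66$ bits. To our knowledge, the interval between $0.66$ and $1$ had not been narrowed.

Let $\varphi=(1+\sqrt5)/2$. We prove that the greedy coupling $\G$ always satisfies
$$H(\G)\le H(\p\land\q)+\log\varphi,\qquad \log_2\varphi=0.69424\ldots,$$
and that no smaller constant is valid, even for a coupling of minimum entropy (Theorems \ref{th:main} and \ref{th:tight}).

\subsection{The profile bound}
A stronger lower bound $B(\p,\q)$ on $\OPT(\p,\q)$, called the profile or information spectrum bound, was introduced by Compton \emph{et al.} \cite{CKQGK} and by Shkel and Yadav \cite{SY}. It is shown in \cite{CKQGK} that $H(\G)\le B(\p,\q)+(\log_2e)/e\approx B(\p,\q)+0.531$ bits, and this was the best guarantee known for the greedy algorithm. We prove that
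$$H(\G)\le B(\p,\q)+\Bigl(2-\frac3{\sqrt5}\Bigr)\log\varphi,\qquad \Bigl(2-\frac3{\sqrt5}\Bigr)\log_2\varphi=0.45706\ldots$$
Again, no smaller constant is valid even for a coupling of minimum entropy (Theorem \ref{th:profile}).

\subsection{More than two marginals}
For $k$ marginals, the gap over the entropy of their greatest lower bound was bounded by $\lceil\log_2k\rceil$ bits in \cite{CGV}, by $2-2^{2-k}$ bits by Li \cite{Li}, and by $\log_2e$ bits by Compton \cite{C22}. Compton also showed that $\log_2e$ is the best bound that does not depend on $k$. We improve these bounds for every $k$, and we find the exact rate at which the largest gap approaches $\log_2 e$ (Theorem \ref{th:more}). With respect to the profile bound, a gap of $1.22$ bits for all $k$ is proved in \cite{CKQGK}. We do not address that constant.

\subsection{Approximation schemes}
With more computation one can get arbitrarily close to the minimum entropy. Compton \cite{C25} gave a polynomial-time approximation scheme for fixed $k$. Wang \cite{Wang} recently obtained additive error $\varepsilon$, for arbitrary $k$, in time $2^{\widetilde O(\varepsilon^{-2})}$ times a polynomial in the input length. These schemes compare their output with the optimum, so they do not say how far the optimum can be from $H(\p\land\q)$ or from $B(\p,\q)$. That is the question settled here. Our only algorithmic contribution is a better analysis of the greedy algorithm.

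\subsection{Structure of the paper}
Section \ref{sec:pre} collects notation and known facts. Section \ref{sec:approx} recalls the greedy algorithm, proves our main tool, and determines the best constant in (\ref{eq:cgv}). Section \ref{sec:profile} applies the same tool to the profile bound. Section \ref{sec:more} deals with $k$ marginals.

From now on, entropies are measured in nats. Division by $\ln2$ converts them to bits.

\section{Preliminary Results}\label{sec:pre}
All distributions have finite support. Their components are listed in non-increasing order and padded with zeros when needed. For any non-negative vector or array $\x$ we put
$$H(\x)=\sum_ix_i\ln\frac1{x_i},\qquad F_\x(t)=\sum_i\min\{x_i,t\}\quad(t>0),$$
with $0\ln(1/0)=0$. If $\x$ is a distribution, term by term integration gives
\begin{equation}\label{eq:HF}
H(\x)+1=\int_0^1\frac{F_\x(t)}{t}\,dt.
\end{equation}

\begin{definition}
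A distribution $\x$ is \emph{majorized} by a distribution $\y$, written $\x\preceq\y$, if $x_1+\dots+x_i\le y_1+\dots+y_i$ for every $i$.
\end{definition}
Since $x\mapsto\min\{x,t\}$ is concave, $\x\preceq\y$ implies $F_\x(t)\ge F_\y(t)$ for all $t$ \cite{MO}.

\begin{fact}[\cite{CV,CGV}]\label{fact:glb}
Any distributions $\p^{(1)},\dots,\p^{(k)}$ have a greatest lower bound $\z=\p^{(1)}\land\dots\land\p^{(k)}$ with respect to $\preceq$. It is given by
$$z_1+\dots+z_i=\min_j\bigl(p^{(j)}_1+\dots+p^{(j)}_i\bigr).$$
Every joint distribution with these marginals has entropy at least $H(\z)$.
\end{fact}

Cut $(0,1]$ into consecutive intervals of lengths $p_1,p_2,\dots$, and let $\bar p(u)=p_i$ for $u$ in the $i$-th interval. Define $\bar q$ in the same way. Both functions are positive and non-increasing. The \emph{monotone coupling} $\pi\in\CC(\p,\q)$ has as its entry $\pi_{ij}$ the length of the intersection of the $i$-th interval of $\p$ with the $j$-th interval of $\q$. For every function $\psi$ it satisfies
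\begin{equation}\label{eq:mono}
\sum_{i,j}\pi_{ij}\,\psi(p_i,q_j)=\int_0^1\psi(\bar p(u),\bar q(u))\,du.
\end{equation}
In sums of this kind, terms of weight zero are omitted.

\begin{fact}[\cite{CKQGK,SY}]\label{fact:profile}
For all $\p,\q$,
$$\OPT(\p,\q)\ge B(\p,\q):=\int_0^1\ln\frac1{\min\{\bar p(u),\bar q(u)\}}\,du.$$
\end{fact}

We shall write
$$c=\ln\varphi=0.4812118\ldots,\qquad A(\rho)=c\rho^2-\rho\ln\rho\quad(\rho>0),\qquad A(0)=0.$$
The golden ratio enters through the following lemma. Its last item is the classical inequality behind the capacity $\ln\varphi$ of binary sequences without two consecutive ones.

\begin{lemma}\label{lemma:A}
The function $A$ has the following properties.
\begin{enumerate}
\item For $\rho>0$, we have $A(\rho)<c$ if and only if $\rho\in(0,1/\varphi)\cup(1,\varphi)$. Moreover, $A(\varphi)=c$.
\item $A$ is concave on $[0,1]$ and increasing on $[0,1/\varphi]$.
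\item $A(\rho)\ge A(\rho-1)$ for every $\rho>1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
With $v=\ln\rho$ we have $A(\rho)-c=\rho\,(2c\sinh v-v)$. The function $2c\sinh v-v$ is odd and is strictly convex for $v>0$. It vanishes at $v=0$ and, since $2\sinh c=\varphi-1/\varphi=1$, also at $v=c$. This gives 1).

Item 2) follows from $A''(\rho)=2c-1/\rho$, $2c<1$, and $A'(1/\varphi)=\sqrt5\,c-1>0$.

For 3), compare the distributions $(1/\rho,(\rho-1)/\rho)$ and $(\varphi^{-1},\varphi^{-2})$. Their relative entropy is non-negative, that is,
$$\ln\rho+(\rho-1)\ln\frac{\rho}{\rho-1}\le c+2c(\rho-1).$$
This is the required inequality.
\end{IEEEproof}

\section{The Optimal Additive Gap for Two Marginals}\label{sec:approx}
We use the greedy algorithm of \cite{Ko}, stated in Algorithm \ref{algo:greedy} for any number $k$ of marginals. Ties are broken arbitrarily. The successive values of $w$ are non-increasing. Each step turns some component into zero, so no cell of $\G$ is written twice. For $k=2$ and distributions on $n$ points there are at most $2n-1$ steps, and with two priority queues the non-zero entries of $\G$ are listed in time $O(n\log n)$.

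\begin{algorithm}[ht]
\small
{\bf Input:} distributions $\p^{(1)},\dots,\p^{(k)}$\\
{\bf Output:} a joint distribution $\G$ with these marginals
\begin{algorithmic}[1]
\STATE $\G\leftarrow0$, and $\mathbf r^{(j)}\leftarrow\p^{(j)}$ for $j=1,\dots,k$
\WHILE{the residual vectors $\mathbf r^{(j)}$ are non-zero}
\STATE for each $j$, let $a_j$ be the index of a largest component of $\mathbf r^{(j)}$
\STATE $w\leftarrow\min_jr^{(j)}_{a_j}$, and $\G[a_1,\dots,a_k]\leftarrow w$
\STATE for each $j$, $r^{(j)}_{a_j}\leftarrow r^{(j)}_{a_j}-w$
\ENDWHILE
\end{algorithmic}
\caption{The greedy coupling of \cite{Ko}}
\label{algo:greedy}
\end{algorithm}

\subsection{A numerical example}
Let $\p=\frac1{25}(5,5,5,5,5)$ and $\q=\frac1{25}(8,8,3,3,3)$, so that $\p\land\q=\p$. In units of $1/25$, the algorithm first places two entries equal to $5$. This leaves three rows with residual $5$ and five columns with residual $3$. From then on it performs Euclid's algorithm on the pair $(5,3)$, and it ends with
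$$\G=\frac1{25}\begin{pmatrix}5&0&0&0&0\\0&5&0&0&0\\2&0&3&0&0\\0&2&0&3&0\\1&1&0&0&3\end{pmatrix}.$$
Here $H(\G)-H(\p\land\q)\approx0.6626$ bits. This matches the gap $0.66$ reported in \cite{CKQGK}, whose example is, as we recall it, essentially this pair. We shall see that larger Fibonacci numbers give asymptotically the worst case.

\subsection{A transportation bound on the greedy coupling}
We bound $H(\G)$ by the cost of an \emph{arbitrary} coupling $\pi$, under a cost per unit of mass that depends only on the two marginal probabilities involved. The idea of following a potential along the greedy steps comes from \cite{CKQGK}, where the potential is $B(\p,\q)$. The new point is that the coupling $\pi$ is rerouted at each step, which allows a much larger choice of costs.

\begin{definition}\label{def:adm}
Let $g:(0,\infty)\to\mathbb R$, and put $T(\rho)=\rho g(\rho)$ and $T(0)=0$. We call $g$ \emph{admissible} if
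\begin{equation}\label{eq:sym}
g(1/\rho)=g(\rho)+\ln\rho\qquad\text{for all }\rho>0,
\end{equation}
and
\begin{equation}\label{eq:adm}
\lambda\bigl(g(s)-g(\lambda s)\bigr)+T(\rho)-T(\rho-\lambda)\ge0\qquad\text{whenever }\rho\ge\lambda\ge1,\ \ 0<s\le\rho/\lambda.
\end{equation}
The \emph{cost} associated with $g$ is $\psi(x,y)=\ln(1/y)+g(x/y)$.
\end{definition}
Condition (\ref{eq:sym}) says that $\psi(x,y)=\psi(y,x)$.

\begin{lemma}\label{lemma:key}
Let $g$ be admissible, and let $\G$ be the greedy coupling of $\p$ and $\q$. For every $\pi\in\CC(\p,\q)$,
$$H(\G)\le\Psi(\pi):=\sum_{i,j}\pi_{ij}\,\psi(p_i,q_j).$$
\end{lemma}
\begin{IEEEproof}
We prove the statement for all pairs of non-negative vectors with equal sums, by induction on the number of positive components. It is trivial if there are none. Discard the zero components, and let $x=p_1$ and $y=q_1$ be the components chosen in the first step. By the symmetry of $\psi$ we may assume $x\ge y$. Put $r=x-y$.

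The step contributes $y\ln(1/y)$ to $H(\G)$, and leaves the vectors $\p'=(r,p_2,p_3,\dots)$ and $\q'=(q_2,q_3,\dots)$. It is enough to find a coupling $\pi'$ of $\p'$ and $\q'$ such that
\begin{equation}\label{eq:step}
\Psi(\pi)-\Psi(\pi')\ge y\ln(1/y),
\end{equation}
where $\Psi(\pi')$ is computed with the components of $\p'$ and $\q'$.

If $\pi_{11}=x$, then $x=y$, and we obtain $\pi'$ by deleting the first row and column. The left side of (\ref{eq:step}) is $y\ln(1/y)+yg(1)$, and $g(1)\ge0$ by (\ref{eq:adm}) with $\rho=\lambda=s=1$.

Otherwise, put $\beta_i=\pi_{i1}$ for $i\ge1$, and $\nu_j=\pi_{1j}/(x-\beta_1)$ for $j\ge2$. Then $\sum_{i\ge1}\beta_i=y$ and $\sum_{j\ge2}\nu_j=1$. Define
$$\pi'_{1j}=r\nu_j,\qquad \pi'_{ij}=\pi_{ij}+\beta_i\nu_j\qquad(i,j\ge2).$$
The row sums of $\pi'$ are $r,p_2,p_3,\dots$, and its column $j$ has sum $q_j-\pi_{1j}+(r+y-\beta_1)\nu_j=q_j$. So $\pi'$ couples $\p'$ and $\q'$. Moreover,
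$$\Psi(\pi)-\Psi(\pi')=\sum_{i\ge1}\beta_i\psi(p_i,y)+\sum_{j\ge2}\nu_j\Bigl[x\psi(x,q_j)-r\psi(r,q_j)-\sum_{i\ge1}\beta_i\psi(p_i,q_j)\Bigr].$$
Now substitute the definition of $\psi$. Inside the brackets, $\ln(1/q_j)$ has coefficient $x-r-y=0$. Therefore
$$\Psi(\pi)-\Psi(\pi')=y\ln\frac1y+\sum_{i\ge1}\sum_{j\ge2}\beta_i\nu_j\Bigl[g\Bigl(\frac{p_i}{y}\Bigr)-g\Bigl(\frac{p_i}{q_j}\Bigr)+\frac{q_j}{y}\Bigl(T\Bigl(\frac{x}{q_j}\Bigr)-T\Bigl(\frac{r}{q_j}\Bigr)\Bigr)\Bigr].$$
Set $\lambda=y/q_j$, $\rho=x/q_j$ and $s=p_i/y$. Since $x$ and $y$ are largest components and $x\ge y$, we have $\rho\ge\lambda\ge1$ and $s\le\rho/\lambda$. Also, $r/q_j=\rho-\lambda$. Each bracket is thus the left side of (\ref{eq:adm}) divided by $\lambda$, and (\ref{eq:step}) follows.
\end{IEEEproof}

\subsection{The guaranteed additive gap}
Consider the function
$$g_1(\rho)=\min\{c/\rho,\ c\rho-\ln\rho\},\qquad\text{for which}\qquad T_1(\rho)=\rho g_1(\rho)=\min\{c,A(\rho)\}.$$

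\begin{lemma}\label{lemma:g1}
The function $g_1$ is non-increasing and satisfies (\ref{eq:sym}). Moreover, $T_1(v)\le T_1(\rho)$ whenever $0\le v\le\rho-1$. In particular, $g_1$ is admissible.
\end{lemma}
\begin{IEEEproof}
We have $g_1(1/\rho)=\min\{c\rho,\ c/\rho+\ln\rho\}=g_1(\rho)+\ln\rho$. On $(0,\varphi]$ both terms of the minimum decrease, because $c\varphi<1$. On $[\varphi,\infty)$ we have $g_1(\rho)=c/\rho$ by Lemma \ref{lemma:A}. So $g_1$ is non-increasing.

Let $0\le v\le\rho-1$. If $T_1(\rho)=c$, then clearly $T_1(v)\le T_1(\rho)$. Otherwise $1<\rho<\varphi$ by Lemma \ref{lemma:A}, so $\rho-1<1/\varphi$. The same lemma then gives
$$T_1(v)\le A(v)\le A(\rho-1)\le A(\rho)=T_1(\rho).$$
Hence both differences in (\ref{eq:adm}) are non-negative.
\end{IEEEproof}

We can now prove our main result.

\begin{theorem}\label{th:main}
For all distributions $\p$ and $\q$, the greedy coupling $\G\in\CC(\p,\q)$ satisfies
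$$H(\G)\le H(\p\land\q)+\ln\varphi.$$
\end{theorem}
\begin{IEEEproof}
The cost associated with $g_1$ is
$$\psi_1(x,y)=\min\Bigl\{\ln\frac1x+c\,\frac xy,\ \ \ln\frac1y+c\,\frac yx\Bigr\}.$$
Put $N_p(u)=\int_0^uds/\bar p(s)$, and define $N_q$ similarly. These functions are increasing, convex and piecewise linear. Let $N=\max\{N_p,N_q\}$ and $N_-=\min\{N_p,N_q\}$. Except at finitely many points, the derivatives $N'$ and $N_-'$ are $1/\bar p$ and $1/\bar q$ in some order. Applying Lemma \ref{lemma:key} to the monotone coupling, and using (\ref{eq:mono}), we get
\begin{equation}\label{eq:two}
H(\G)\le\int_0^1\psi_1(\bar p,\bar q)\,du\le\int_0^1\ln N'\,du+c\int_0^1\frac{N_-'}{N'}\,du.
\end{equation}

Let $\z=\p\land\q$ and $Z_i=z_1+\dots+z_i$, with $Z_0=0$. We have $N_p(p_1+\dots+p_i)=i$ whenever $p_i>0$, and likewise for $\q$. By Fact \ref{fact:glb}, it follows that $N(Z_i)=i$ whenever $z_i>0$. So the mean of $N'$ over $[Z_{i-1},Z_i]$ is $1/z_i$. Jensen's inequality on each of these intervals shows that the first integral on the right of (\ref{eq:two}) is at most $H(\z)$.

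Since $N$ is convex, $1/N'$ is a positive non-increasing step function. It is therefore, almost everywhere, a non-negative combination of indicators of intervals $(0,u]$. The integral of $N'-N_-'$ over such an interval is $N(u)-N_-(u)\ge0$. Hence $\int_0^1(N'-N_-')/N'\,du\ge0$, which says that the last integral in (\ref{eq:two}) is at most $1$.
\end{IEEEproof}

\subsection{The gap cannot be reduced}
To show that Theorem \ref{th:main} is sharp for every algorithm, we need instances whose minimum entropy is known. The next lemma provides them.

\begin{lemma}\label{lemma:euclid}
Let $X>Y$ be positive integers. Suppose that, in a suitable unit of mass, all components of $\p$ equal $X$, and each component of $\q$ equals $Y$ or $X+Y$. Then the greedy coupling has minimum entropy in $\CC(\p,\q)$.
\end{lemma}
\begin{IEEEproof}
By (\ref{eq:HF}), it suffices to show that $F_\M(t)\ge F_\G(t)$ for all $\M\in\CC(\p,\q)$ and $t>0$. We measure masses and $t$ in the given unit. For $t\ge X$ both sides equal the total mass, so we fix $t<X$.

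Label each row with $(1,0)\in\mathbb Z^2$, each column of sum $Y$ with $(0,1)$, and each column of sum $X+Y$ with $(-1,1)$. The linear form $\theta(a,b)=aX-bY$ maps the label of a row to its sum, and the label of a column to minus its sum. The linear form $\ell(a,b)=a+2b$ is positive on all labels. Let $V$ be the total number of rows and columns, and let $\sigma$ be the sum of their labels. Note that $\theta(\sigma)=0$.

\smallskip\noindent\emph{The value of $F_\G(t)$.}
The algorithm first places an entry $X$ in each column of sum $X+Y$. Put $v_1=(1,0)$, $v_2=(0,1)$, $d_1=X$ and $d_2=Y$. At this point the following hold, for suitable integers $n_1,n_2\ge0$:
\begin{itemize}
\item apart from zeros, one residual vector consists of $n_1$ components $d_1$, and the other of $n_2$ components $d_2\le d_1$;
\item exactly $V-n_1-n_2$ entries have been placed, all larger than $t$;
\item $v_1,v_2$ is a basis of $\mathbb Z^2$ on which $\ell$ is positive, $(\theta(v_1),\theta(v_2))=\pm(d_1,-d_2)$, and $\sigma=n_1v_1+n_2v_2$.
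\end{itemize}
In particular $n_1d_1=n_2d_2$. If $d_2>t$, then $n_1\le n_2$, and the next $n_1$ steps place entries equal to $d_2$. We call these steps a \emph{round}. After the round, the three properties hold again if we replace the triples $(v_1,d_1,n_1)$ and $(v_2,d_2,n_2)$ by
$$(v_1+v_2,\ d_1-d_2,\ n_1)\qquad\text{and}\qquad(v_2,\ d_2,\ n_2-n_1),$$
and renumber them so that $d_1\ge d_2$.

We stop as soon as $d_2\le t$. Either no round was needed, or the present $v_2$ is the sum formed in the last round. In both cases
\begin{equation}\label{eq:stop}
0\le d_2\le t<d_1,\qquad 0<\ell(v_1)\le\ell(v_2).
\end{equation}
All later entries are at most $t$, and their total mass is $n_1d_1=n_2d_2$. Let $\Lambda$ be the linear form with $\Lambda(v_i)=d_i/2-t$ for $i=1,2$. Then
$$F_\G(t)=t(V-n_1-n_2)+n_2d_2=tV+\Lambda(\sigma).$$

\smallskip\noindent\emph{A lower bound on $F_\M(t)$.}
Form the bipartite graph on the rows and columns whose edges are the entries of $\M$ larger than $t$. For a connected component $C$, possibly a single vertex, let $v(C)$ be the sum of its labels. The component has at least $|C|-1$ edges. The entries larger than $t$ cancel in $\theta(v(C))$, and each other entry lies in one row and one column. Hence the entries not exceeding $t$ have total mass at least $\frac12\sum_C|\theta(v(C))|$. It follows that
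$$F_\M(t)\ge tV+\sum_C\Bigl(\tfrac12|\theta(v(C))|-t\Bigr).$$
Since $\sum_Cv(C)=\sigma$, it remains to prove that $\frac12|\theta(v)|-t\ge\Lambda(v)$ for every $v\in\mathbb Z^2$ with $\ell(v)>0$. If $v=m_1v_1+m_2v_2$, this inequality reads
$$(m_1+m_2-1)\,t\ge\min\{m_1d_1,\ m_2d_2\}.$$
We check it using (\ref{eq:stop}). If $m_2\le0$, then $0<\ell(v)\le(m_1+m_2)\ell(v_1)$, so the left side is non-negative while the right side is not positive. If $m_1,m_2\ge1$, the left side is at least $m_2t\ge m_2d_2$. If $m_1\le0$ and $m_2\ge1$, the left side is at least $m_1t\ge m_1d_1$.
\end{IEEEproof}

\begin{theorem}\label{th:tight}
We have
$$\sup_{\p,\q}\bigl(\OPT(\p,\q)-H(\p\land\q)\bigr)=\ln\varphi.$$
The supremum is the same if $\p$ is required to be uniform.
\end{theorem}
\begin{IEEEproof}
The upper bound is Theorem \ref{th:main}. Let $f_1=f_2=1$, $f_3=2,\dots$ be the Fibonacci numbers, and let $n\ge4$. In units of $1/f_n^2$, let $\p$ have $f_n$ components equal to $f_n$. Let $\q$ have $f_{n-2}$ components equal to $f_n+f_{n-1}$ and $f_{n-1}$ components equal to $f_{n-1}$. Both vectors have $f_n$ components and sum $f_n^2$. As $\p$ is uniform, $\p\land\q=\p$. By Lemma \ref{lemma:euclid}, $\OPT(\p,\q)=H(\G)$.

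Let $S_l$ denote the state in which one residual vector has $f_l$ components $f_{l+1}$, and the other has $f_{l+1}$ components $f_l$. A round starting from $S_l$ places $f_l$ entries equal to $f_l$ and leads to $S_{l-1}$; the round from $S_1$ ends the algorithm. On our input the algorithm first places $f_{n-2}$ entries equal to $f_n$, and reaches $S_{n-1}$. Thus
$$H(\G)-H(\p)=\sum_{j=1}^{n-1}\Bigl(\frac{f_{n-j}}{f_n}\Bigr)^2\ln\frac{f_n}{f_{n-j}}\ \longrightarrow\ c\sum_{j\ge1}j\varphi^{-2j}=c\qquad(n\to\infty).$$
The limit is justified by dominated convergence, since $f_{n-j}/f_n\le\varphi^{1-j}$ and $x^2\ln(1/x)\le x$.
\end{IEEEproof}

\section{Extending the Results to the Profile Bound}\label{sec:profile}
A second admissible function gives the best constant with respect to $B(\p,\q)$. Put
\begin{equation}\label{eq:gamma}
\gamma=\Bigl(2-\frac3{\sqrt5}\Bigr)c=\frac{2\varphi^{-2}+\varphi^{-4}}{1+\varphi^{-2}}\,c=0.3168102\ldots,
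\end{equation}
and define
$$g_2(\rho)=\begin{cases}\min\{g_1(\rho),\ \gamma,\ \gamma(1+\rho)-\ln\rho\}&\text{if }\rho\ge1,\\[2pt]
\min\{g_1(\rho),\ \gamma-\ln\rho,\ \gamma(1+1/\rho)\}&\text{if }\rho\le1.\end{cases}$$
Both lines give $g_2(1)=\gamma$, so $g_2$ is continuous.

\begin{lemma}\label{lemma:g2}
The function $g_2$ is admissible.
\end{lemma}
\begin{IEEEproof}
Condition (\ref{eq:sym}) is immediate from the definition and Lemma \ref{lemma:g1}. Let $T_2(\rho)=\rho g_2(\rho)$ and $T_2(0)=0$. The definition also gives
\begin{equation}\label{eq:T2up}
T_2(v)\le\min\{T_1(v),\ \gamma(1+v)\}\qquad(v\ge0).
\end{equation}
Put $D(r)=A(r)-\gamma(1+r)$. For $\rho\ge1$ we can write
\begin{equation}\label{eq:T2}
T_2(\rho)=\min\{T_1(\rho),\ \gamma\rho,\ c-\rho^2D(1/\rho)\}.
\end{equation}
The function $D$ is concave on $[0,1]$, and $D(\varphi^{-2})=0$ by (\ref{eq:gamma}). Direct evaluation gives
$$D'(\varphi^{-2})=0.01322\ldots,\qquad D(2/5)=-0.000024\ldots$$
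So, on $[0,1]$, $D$ can be positive only in $(\varphi^{-2},2/5)$, where $D(r)\le0.014\,(r-\varphi^{-2})$. Since $T_1\le c$, the third term in (\ref{eq:T2}) can be smaller than the first only if $5/2<\rho<\varphi^2$. For such $\rho$,
\begin{equation}\label{eq:dip}
c-\rho^2D(1/\rho)\ge c-0.014\,(\varphi^2-\rho)>c-0.002>0.479.
\end{equation}

\smallskip\noindent\emph{Monotonicity.}
The function $\gamma(1+\rho)-\ln\rho$ decreases on $[5/2,\varphi^2]$, because $\gamma\varphi^2<1$. Hence $g_2$ is non-increasing on $[1,\infty)$. On $(0,1]$, $g_2$ is the minimum of $c/\rho$, $c\rho-\ln\rho$, $\gamma-\ln\rho$ and $\gamma(1+1/\rho)$, and each of these has derivative at most $-\gamma/\rho$ there. Thus $g_2$ is non-increasing everywhere, and
\begin{equation}\label{eq:slope}
g_2(s)-g_2(s')\ge\gamma\ln(s'/s)\qquad(0<s\le s'\le1).
\end{equation}

\smallskip\noindent\emph{Verification of (\ref{eq:adm}).}
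Let $v=\rho-\lambda$, so that $0\le v\le\rho-1$. By monotonicity, (\ref{eq:adm}) holds whenever $T_2(v)\le T_2(\rho)$. If $T_2(\rho)$ equals $T_1(\rho)$ or $\gamma\rho$, this follows from (\ref{eq:T2up}) and Lemma \ref{lemma:g1}. We may therefore assume that $5/2<\rho<\varphi^2$ and that $T_2(\rho)$ is the left side of (\ref{eq:dip}). Then $v<\varphi$, and there are four cases.
\begin{itemize}
\item $3/2\le v<\varphi$. On $[3/2,\varphi]$ the function $A$ is convex, and $A'(3/2)=0.038\ldots$ Since $\varphi-v\ge\varphi^2-\rho$, we get
$$T_2(v)\le A(v)\le c-0.014\,(\varphi-v)\le c-0.014\,(\varphi^2-\rho)\le T_2(\rho).$$
\item $1\le v\le3/2$. Then $T_2(v)\le3\gamma/2<0.476<T_2(\rho)$.
\item $3/4\le v\le1$. Then $T_2(v)\le\gamma v-v\ln v$. This function decreases on $[3/4,1]$, and at $3/4$ it is less than $0.46<T_2(\rho)$.
\item $v<3/4$. Here $T_2(\rho)-T_2(v)>-0.002$, so it suffices to prove $g_2(s)-g_2(\lambda s)\ge0.002$. We have $\lambda>7/4$, and hence $s\le\rho/\lambda<\varphi$. If $s\ge0.98$, then
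$$g_2(s)-g_2(\lambda s)\ge g_2(\varphi)-g_1(1.715)=\frac c\varphi-\frac c{1.715}>0.01.$$
If $s<0.98$, then (\ref{eq:slope}) gives
$$g_2(s)-g_2(\lambda s)\ge g_2(s)-g_2(s/0.98)\ge\gamma\ln(1/0.98)>0.006.$$
\end{itemize}
This proves (\ref{eq:adm}) in all cases.
\end{IEEEproof}

For the lower bound in the next theorem we use uniform distributions on a Fibonacci and a Lucas number of points. As we recall it, such pairs already appear in the appendix of \cite{CKQGK}, as examples on which the greedy coupling is far from the profile bound. Lemma \ref{lemma:euclid} shows that on these pairs no other coupling does better.

\begin{theorem}\label{th:profile}
For all distributions $\p$ and $\q$, the greedy coupling satisfies
$$H(\G)\le B(\p,\q)+\gamma\le\OPT(\p,\q)+\gamma.$$
Moreover, $\sup_{\p,\q}\bigl(\OPT(\p,\q)-B(\p,\q)\bigr)=\gamma$.
\end{theorem}
\begin{IEEEproof}
The cost $\psi_2$ associated with $g_2$ is symmetric, and $g_2\le\gamma$ on $[1,\infty)$. Hence $\psi_2(x,y)\le\ln(1/\min\{x,y\})+\gamma$. The first assertion follows from Lemmas \ref{lemma:key} and \ref{lemma:g2}, identity (\ref{eq:mono}), and Fact \ref{fact:profile}.

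For the second, let $X=f_n+f_{n-2}$ and $Y=f_n$. In units of $1/(XY)$, let $\p$ have $Y$ components equal to $X$, and let $\q$ have $X$ components equal to $Y$. Then $B(\p,\q)=\ln X$, and $\OPT(\p,\q)=H(\G)$ by Lemma \ref{lemma:euclid}. The first round places $f_n$ entries equal to $f_n$. The second places $f_{n-2}$ entries equal to $f_{n-2}$, and reaches the state $S_{n-2}$ from the proof of Theorem \ref{th:tight}. Therefore
$$H(\G)-\ln X=\frac1{XY}\Bigl(f_{n-2}^2\ln\frac{f_n}{f_{n-2}}+\sum_{j=2}^{n-1}f_{n-j}^2\ln\frac{f_n}{f_{n-j}}\Bigr)\ \longrightarrow\ \frac{2\varphi^{-4}+1-\varphi^{-2}}{1+\varphi^{-2}}\,c.$$
Since $\varphi^{-4}-3\varphi^{-2}+1=0$, the limit is $\gamma$.
\end{IEEEproof}

\section{An Extension to Multivariate Distributions}\label{sec:more}
In this section $\G$ is the output of Algorithm \ref{algo:greedy} on $\p^{(1)},\dots,\p^{(k)}$, and $\z=\p^{(1)}\land\dots\land\p^{(k)}$. Let $\Delta_k$ be the supremum, over all choices of $k$ marginals, of the difference between the minimum entropy of a joint distribution and $H(\z)$. Theorem \ref{th:tight} says that $\Delta_2=\ln\varphi$, and Compton \cite{C22} proved that $\sup_k\Delta_k=1$.

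\subsection{The greedy steps and their colors}
Let $w_1\ge w_2\ge\cdots$ be the entries placed by the algorithm, and let $R_i=w_i+w_{i+1}+\cdots$. At step $i$, the largest component of some residual vector $\mathbf r^{(j)}$ equals $w_i$. Choose one such $j$, and call it the \emph{color} of the step. For this $j$, with residuals taken just before step $i$, put
$$D_i=\sum_a\bigl(1-r^{(j)}_a/w_i\bigr),$$
where $a$ ranges over the components of $\p^{(j)}$ used in earlier steps. All terms are non-negative. Write $F=F_\z$.

A bound of the form $R_i\le F(w_i)$ underlies the analysis in \cite{CKQGK}. The next lemma measures how much it loses.

\begin{lemma}\label{lemma:D}
For every step $i$ the following hold.
\begin{enumerate}
\item $R_i+w_iD_i\le F(w_i)$.
\item $D_i$ is at least the number of earlier steps having the color of step $i$.
\item If a step $i'<i$ has the color of step $i$, then $2D_i$ is at least the number of steps $l$ with $i'\le l<i$ and $w_l>w_{i'}-w_i/2$.
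\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $j$ be the color of step $i$. A component of $\p^{(j)}$ used earlier was initially at least $w_i$. An unused one equals its residual, which is at most $w_i$. Hence $R_i+w_iD_i=F_{\p^{(j)}}(w_i)\le F(w_i)$, which is 1).

The earlier steps of color $j$ turn distinct components of $\mathbf r^{(j)}$ into zero, and each of these adds $1$ to $D_i$. This gives 2).

From step $i'$ on, all components of $\mathbf r^{(j)}$ are at most $w_{i'}$. So a step $l$ as in 3) leaves the component it uses smaller than $w_i/2$. That component is too small to be used again before step $i$, and it adds at least $1/2$ to $D_i$.
\end{IEEEproof}

We now pass to a continuous parameter $t\in\Omega=(0,z_1)$. Integrals are over $\Omega$ unless stated otherwise. Let $m(t)=|\{i:z_i>t\}|$, the right derivative of the concave function $F$. Then $m(t)\,dt$ is a probability measure on $\Omega$, which $F$ maps to the uniform measure on $(0,1)$.

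Let $i(t)$ be the step with $R_{i(t)+1}<F(t)\le R_{i(t)}$, and put $w(t)=w_{i(t)}$. Larger values of $t$ correspond to earlier steps, so $w(t)$ is non-decreasing. Let $E_j$ be the set of $t$ for which step $i(t)$ has color $j$.

We have $\int m(t)\ln(1/w(t))\,dt=H(\G)$ and $\int m(t)\ln(1/t)\,dt=H(\z)+1$. Consequently
\begin{equation}\label{eq:L}
H(\G)=H(\z)+1-\LL,\qquad\text{where}\qquad\LL=\int m(t)\ln\frac{w(t)}t\,dt.
\end{equation}

For $i=i(t)$, define $\kappa(t)=D_i+(R_i-F(t))/w_i\ge0$. By Lemma \ref{lemma:D}.1 and the concavity of $F$,
$$w(t)\kappa(t)\le F(w(t))-F(t)\le m(t)\,(w(t)-t).$$
Hence $w(t)\ge t$, and
\begin{equation}\label{eq:kappa}
\kappa(t)\le m(t)\Bigl(1-\frac t{w(t)}\Bigr)\le m(t)\ln\frac{w(t)}t.
\end{equation}
The integral of $m/w$ over the parameters belonging to one step is $1$. Its integral over the parameters $t'>t$ belonging to step $i=i(t)$ is $(R_i-F(t))/w_i$. So Lemma \ref{lemma:D}.2 gives
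\begin{equation}\label{eq:pairs}
\int\kappa(t)\,dt\ge\sum_{j=1}^k\ \iint_{t,t'\in E_j,\ t<t'}\frac{m(t')}{w(t')}\,dt\,dt'.
\end{equation}

From these inequalities we derive the following two lemmas. Their proofs are given in Section \ref{sec:tech}.

\begin{lemma}\label{lemma:L1}
For every $k\ge2$, we have $\LL\ge\ln(1+1/k)$.
\end{lemma}

\begin{lemma}\label{lemma:L2}
As $k\to\infty$, we have $\LL\ge2/k-O(1/(k\ln k))$, with an absolute implied constant.
\end{lemma}

\subsection{The additive gap for $k$ marginals}
\begin{theorem}\label{th:more}
For any $k\ge2$ distributions, the greedy coupling satisfies
$$H(\G)\le H(\z)+1-\ln\Bigl(1+\frac1k\Bigr)\qquad\text{and}\qquad H(\G)\le H(\z)+1-\frac2k+O\Bigl(\frac1{k\ln k}\Bigr).$$
On the other hand, $\Delta_k\ge1-2/(k+1)$. In particular,
$$\Delta_k=1-\frac2k+O\Bigl(\frac1{k\ln k}\Bigr).$$
\end{theorem}
\begin{IEEEproof}
The upper bounds follow from (\ref{eq:L}) and Lemmas \ref{lemma:L1} and \ref{lemma:L2}.

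The lower bound uses $k$ distributions that majorize a uniform one; Compton \cite{C22} used the family of all such distributions. Let $\tau_j=j(j+1)/(k(k+1))$. For $j=1,\dots,k$, let $\p^{(j)}$ have $n-1$ components equal to $\tau_j/n$, and one more component carrying the remaining mass. Then $\p^{(k)}$ is uniform on $n$ points, and $\z=\p^{(k)}$.

Let $\M$ be any joint distribution with these marginals, and let $W(\tau)$ be the total mass of its entries not exceeding $\tau/n$. All entries of $\M$ are at most $1/n$, and $W(\tau_j)\ge(1-1/n)\tau_j$. Since $\ln(\tau_{j+1}/\tau_j)=\ln((j+2)/j)\ge2/(j+1)$, we obtain
$$H(\M)-\ln n=\int_0^1\frac{W(\tau)}\tau\,d\tau\ge\Bigl(1-\frac1n\Bigr)\sum_{j=1}^{k-1}\frac{2\tau_j}{j+1}=\Bigl(1-\frac1n\Bigr)\frac{k-1}{k+1}.$$
It remains to let $n\to\infty$.
\end{IEEEproof}

These results sharpen the version of the functional representation lemma given in \cite{CGV}.

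\begin{corollary}
Let $X$ take the values $x_1,\dots,x_k$, let $Y$ take finitely many values, and let $\p^{(j)}$ be the distribution of $Y$ given $X=x_j$. There are a random variable $Z$ independent of $X$ and a function $f$ such that $(X,f(X,Z))$ is distributed as $(X,Y)$ and
$$H(Z)\le H(\p^{(1)}\land\dots\land\p^{(k)})+\ln\frac{ek}{k+1}.$$
For $k=2$, the last term can be replaced by $\ln\varphi$.
\end{corollary}
\begin{IEEEproof}
Let $Z=(Y_1,\dots,Y_k)$ have distribution $\G$, and put $f(x_j,Z)=Y_j$. Apply Theorems \ref{th:more} and \ref{th:main}.
\end{IEEEproof}

\subsection{The proofs of the two technical lemmas}\label{sec:tech}
\begin{IEEEproof}[Proof of Lemma \ref{lemma:L1}]
Let $e_j(t)$ be the length of $E_j\cap(0,t)$. The right side of (\ref{eq:pairs}) equals
$$\int\frac{m(t)}{w(t)}\,d\Bigl(\frac12\sum_{j=1}^ke_j(t)^2\Bigr).$$
Since $\sum_je_j(t)=t$, we have $\sum_je_j(t)^2\ge t^2/k$. Also, $m/w$ is a positive non-increasing step function. As in the proof of Theorem \ref{th:main}, it follows that the integral is at least
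$$\int\frac{m(t)}{w(t)}\,d\Bigl(\frac{t^2}{2k}\Bigr)=\frac Sk,\qquad\text{where}\qquad S=\int m(t)\frac t{w(t)}\,dt.$$
By (\ref{eq:kappa}), the left side of (\ref{eq:pairs}) is at most $1-S$. Thus $S\le k/(k+1)$, and Jensen's inequality gives $\LL\ge-\ln S\ge\ln(1+1/k)$.
\end{IEEEproof}

The extra factor $2$ in Lemma \ref{lemma:L2} comes from Lemma \ref{lemma:D}.3: unless $w(t)/t$ is large, a color that has just been used cannot return for a long time.

\begin{IEEEproof}[Proof of Lemma \ref{lemma:L2}]
We may assume that $\LL\le2/k$, and that $k$ exceeds a large absolute constant. Put
$$\varepsilon=k^{-3/4},\qquad K=k^{1/8},\qquad L=\ln K,\qquad h_0=4\varepsilon K,\qquad\xi(t)=\ln\frac{m(t)}t.$$
The function $\xi$ is decreasing. Let $U=\{t\in\Omega:w(t)\le e^\varepsilon t\}$ and $U_j=U\cap E_j$. By Markov's inequality,
\begin{equation}\label{eq:bad}
\int_{\Omega\setminus U}m(t)\,dt\le\LL/\varepsilon\le2k^{-1/4}.
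\end{equation}

\smallskip\noindent\emph{Step 1: if $t<t'$ are in $U_j$ and $\xi(t)-\xi(t')\le L$, then $t'\le e^{h_0}t$.}

The hypothesis gives $m(t)\le Km(t')$ and $t\ge t'/K$. Let $J$ be the interval of those $s\in(t,t')$ with $s>w(t')-w(t)/2$. For $s\in J$, the step $l=i(s)$ satisfies $i(t')\le l\le i(t)$ and $w_l\ge s>w(t')-w(t)/2$. By Lemma \ref{lemma:D}.3 and the definition of $\kappa$,
$$\kappa(t)\ge\frac12\int_J\frac{m(s)}{w(s)}\,ds\ge\frac{|J|\,m(t')}{2e^\varepsilon t'}.$$
By (\ref{eq:kappa}) we also have $\kappa(t)\le\varepsilon m(t)\le\varepsilon Km(t')$. Hence $|J|\le3\varepsilon Kt'$. On the other hand, since $\varepsilon K^2=k^{-1/2}$ is small,
$$t'-w(t')+\frac{w(t)}2\ge\Bigl(1-e^\varepsilon+\frac1{2K}\Bigr)t'>3\varepsilon Kt'.$$
So $J$ must be the whole interval $(t,t')$. Thus $t'-t\le3\varepsilon Kt'$, which implies $t'\le e^{h_0}t$.

\smallskip\noindent\emph{Step 2: a positive semidefinite kernel.}

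With $a^+=\max\{a,0\}$, define
$$\KK(t,t')=e^{(\xi(t)+\xi(t'))/2}\Bigl(1-\frac{|\xi(t)-\xi(t')|}L\Bigr)^+,\qquad I(E)=\iint_{t,t'\in E,\ t<t'}\KK(t,t')\,dt\,dt'.$$
Let $b_y(t)=e^{\xi(t)/2}$ if $y<\xi(t)<y+L$, and $b_y(t)=0$ otherwise. Then $\KK(t,t')=L^{-1}\int_{\mathbb R}b_y(t)b_y(t')\,dy$, so that
$$I(E)=\frac1{2L}\int_{\mathbb R}\Bigl(\int_Eb_y(t)\,dt\Bigr)^2dy.$$
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:CS}
\sum_{j=1}^kI(U_j)\ge\frac{I(U)}k.
\end{equation}

\smallskip\noindent\emph{Step 3: an upper bound on $\sum_jI(U_j)$.}

By Step 1, only pairs with $t<t'\le e^{h_0}t$ contribute to $I(U_j)$. For these pairs,
$$\KK(t,t')\le\frac{m(t)}t\le e^\varepsilon\,\frac{m(t')}{w(t')}+\Bigl(\frac{m(t)}t-\frac{m(t')}{t'}\Bigr).$$
By (\ref{eq:kappa}) and (\ref{eq:pairs}), the first term on the right contributes at most $e^\varepsilon\LL$ in total. The second term is non-negative for all $0<t<t'$, where $m=0$ outside $\Omega$. Its integral over all pairs with $0<t<t'\le e^{h_0}t$ is
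$$(e^{h_0}-1)-(1-e^{-h_0})=O(h_0^2)=O(k^{-5/4}).$$
Therefore
\begin{equation}\label{eq:up}
\sum_{j=1}^kI(U_j)\le e^\varepsilon\LL+O(k^{-5/4}).
\end{equation}

\smallskip\noindent\emph{Step 4: a lower bound on $I(U)$.}

If $\KK(t,t')>0$, then $t'<Kt$ and $\KK(t,t')\le K^{1/2}m(t)/t$. So $\int\KK(t,t')\,dt'\le K^{3/2}m(t)$ for every $t$. By (\ref{eq:bad}) and the symmetry of $\KK$,
\begin{equation}\label{eq:loss}
I(\Omega)-I(U)\le2K^{3/2}k^{-1/4}=2k^{-1/16}.
\end{equation}
In $I(\Omega)$ substitute $t=e^{-h}t'$, and put $\eta(h,t')=\ln(m(e^{-h}t')/m(t'))\ge0$. Then $\xi(t)-\xi(t')=h+\eta$, and
$$I(\Omega)=\int_0^\infty e^{-h/2}\int m(t')\,e^{\eta/2}\Bigl(1-\frac{h+\eta}L\Bigr)^+dt'\,dh\ge\int_0^\infty e^{-h/2}\int m(t')\Bigl(1-\frac{h+\eta}L\Bigr)dt'\,dh.$$
By Jensen's inequality, $\int m(t')\,\eta\,dt'\le\ln\int m(e^{-h}t')\,dt'\le h$. Hence
\begin{equation}\label{eq:low}
I(\Omega)\ge\int_0^\infty e^{-h/2}\Bigl(1-\frac{2h}L\Bigr)dh=2-\frac8L.
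\end{equation}

Combining (\ref{eq:CS})--(\ref{eq:low}), we get
$$e^\varepsilon\LL\ge\frac1k\Bigl(2-\frac{64}{\ln k}-2k^{-1/16}\Bigr)-O(k^{-5/4}),$$
and the lemma follows.
\end{IEEEproof}

\section{Conclusions}
For two marginals, we have found exactly how far the minimum entropy of a coupling can be from the majorization bound and from the profile bound. The two gaps are $\log\varphi$ and $(2-3/\sqrt5)\log\varphi$, and the greedy algorithm stays within both.

Some questions remain open. We have not determined $\Delta_k$ for any fixed $k\ge3$; we know only the bounds and the asymptotic expansion in Theorem \ref{th:more}. Theorem \ref{th:profile} shows that the greedy coupling is within $0.458$ bits of the optimum, but the greedy algorithm is optimal on our extremal examples, so its true worst-case error may be smaller. Finally, the one-bit bound of \cite{CGV} holds for the R\'enyi entropies as well, and it would be interesting to know the best constant for each order.

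\end{document}
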